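\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\res}{res}

\title{Exact Solution of a Classical 3D Integrable Model\\ for Arbitrary Periodic Data and Local Defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Sergeev's evolution on the kagome lattice is known to be solved by theta functions when the initial data are doubly periodic and generic. We remove the genericity and relax the periodicity. For every periodic initial state, including those whose spectral curve is singular, reducible or has multiple components, the dynamical variables are given by ratios of determinants of a fixed size. The entries are built from derivatives of Riemann theta functions of the normalized components. For every initial state that is periodic outside a finite set, the same formula holds after the determinants are bordered by finitely many rows and columns of contour integrals. Neither positivity nor smallness is assumed.
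\end{abstract}

\section{Introduction}

This paper concerns the Cauchy problem for the model in discrete $2+1$ space-time that Sergeev introduced in \cite{S98} and integrated in \cite{S00}. Its variables sit at the vertices of a kagome lattice, and a time step is the compatibility condition of an auxiliary linear system. For doubly periodic data the determinant of this system defines a spectral curve. The main result of \cite{S00} writes each variable as a prefactor times a ratio of two theta functions on the Jacobian of the curve.

That formula presupposes a smooth curve. In general the curve may be singular, it may split, and it may have multiple components. In the last case the monodromy of the linear system can have Jordan blocks along a whole component, and the spectral data need not be a line bundle. Even spatially constant data can have curves with multiple components.

We prove two results. Theorem~\ref{th1} solves the model for \emph{all} periodic data with nonzero complex values, by determinants of theta functions whose size does not depend on time. It also determines the prefactors, which are left as normalization constants in \cite{S00}. Theorem~\ref{th2} extends the solution to all data that are periodic outside a finite set.

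The earlier work is of three kinds.

The first kind treats smooth curves. Besides \cite{S00} it includes \cite{Kor,PS}. The linear system is a Kasteleyn operator, so the model belongs, up to gauge, to the cluster integrable systems of Goncharov and Kenyon \cite{GK}. Fock \cite{Fock} solved all of these for generic weights, and a rational form of his inverse map is given in \cite{GGK}. Positive weights give Harnack curves, which are reduced and irreducible \cite{KO}; their theta parametrization is in \cite{BCT}.

The second kind uses sheaves. Treumann, Williams and Zaslow \cite{TWZ} attach a sheaf on a toric stack to arbitrary complex weights and show that the evolution tensors it with a line bundle. Berggren, Borodin and George \cite{BBG} identify the tau function with a determinant of cohomology, with a theta function, and with a Kasteleyn determinant whose size grows in time. They work with positive weights and with Newton polygons whose sides are primitive; for our model the latter means period one. These two papers are the closest to ours, and the filtrations of Section~3 are an elementary form of their sheaves.

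The third kind treats degenerate curves or nonperiodic data for other equations. Passing to the normalization and imposing finitely many linear conditions is a classical device \cite{SW}; see \cite{KLSS,BH} for recent work on singular curves. Solutions of higher rank were constructed by Krichever and Novikov \cite{KN}. Inverse scattering for the Hirota equation on a constant background is studied in \cite{Pog}. Double contour integrals like those of Section~5 describe inverse Kasteleyn matrices in \cite{BT,BBG2}.

We know of no earlier formula for this model that covers all periodic data, or defects on a general periodic background. Two observations make it possible. First, a multiple component can be resolved by displacing it along the action of the torus of quasimomenta. This action preserves the divisors at infinity, so only ordinary theta functions appear. Second, a defect changes each filtration by an operator of finite rank.

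Section~2 recalls the evolution. Section~3 expresses any solution through six filtrations of its linear system. Section~4 treats periodic data and Section~5 treats defects. The last section lists what remains open.

\section{Discrete evolution}

We place the model on the cubic lattice. For $p\in\Z^3$ put $t(p)=p_1+p_2+p_3$. In this section and the next, $i,j,k$ is a permutation of $1,2,3$. The face $(k,p)$ is the square with corners $p$, $p+e_i$, $p+e_j$, $p+e_i+e_j$. It carries nonzero complex variables $u_k(p),w_k(p)$ and a nonzero parameter $\kappa_k(p)$ that does not depend on $p_k$. Omitting the argument $p$, put
\begin{gather*}
\Lambda_1=w_1w_2+u_3w_2+\kappa_3u_3w_3,\qquad
\Lambda_2=u_2u_3+u_2w_1+\kappa_1u_1w_1,\\
\Lambda_3=\kappa_1u_1w_2+\kappa_3u_2w_3+\kappa_1\kappa_3u_1w_3 .
\end{gather*}
The equations of motion are $u_k(p+e_k)=u_k'$ and $w_k(p+e_k)=w_k'$, where
\begin{equation}\label{R}
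\begin{aligned}
u_1'&=\frac{\kappa_2u_1u_2w_2}{\Lambda_3},& u_2'&=\frac{u_1u_2u_3}{\Lambda_2},& u_3'&=\frac{\Lambda_2}{u_1},\\
w_1'&=\frac{\Lambda_1}{w_3},& w_2'&=\frac{w_1w_2w_3}{\Lambda_1},& w_3'&=\frac{\kappa_2u_2w_2w_3}{\Lambda_3}.
\end{aligned}
\end{equation}
The state at time $t$ consists of the variables with $t(p)=t$. With $p=(t+a+b,-a,-b)$ this is the evolution of \cite[Section~2]{S00}. A \emph{solution} is a family of states, on an interval of times containing $0$, that satisfies \eqref{R} with all variables finite and nonzero.

The data are \emph{periodic} if $u,w,\kappa$ are invariant under the lattice
\[
\Pi=\{\lambda\in M\Z^3:\ t(\lambda)=0\}.
\]

The kagome lattice at time $t$ is the plane $\xi_1+\xi_2+\xi_3=t+\frac52$ with the lines $\xi_i\in\Z$. Its cells are labelled by the points $p=\lfloor\xi\rfloor$, which are all the points with $t\le t(p)\le t+2$. Its vertices are the faces $(k,p)$ with $t(p)=t$, and the four cells at a vertex are the corners of the face. We call $\xi_i=s+1$ the line $(i,s)$. It separates the strip of cells $p_i=s$ from the strip $p_i=s+1$.

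Two spatially constant solutions show what a general formula must contain. If $\kappa=1$ and $u=w=1$ at time $0$, then
\begin{equation}\label{ex1}
w_1=u_3=3^t,\qquad u_1=u_2=w_2=w_3=3^{-t}.
\end{equation}
If $\kappa=-1$, there is the solution
\begin{equation}\label{ex2}
u_1=1,\qquad w_1=w_2=w_3=-1,\qquad u_2=u_3^{-1}=\frac{t+a}{t+a+1}.
\end{equation}

\section{Linear system and its filtrations}

Periodicity is not assumed in this section. Write $\varphi=\varphi_p$, $\varphi_1=\varphi_{p+e_1}$, $\varphi_{12}=\varphi_{p+e_1+e_2}$, and so on. The relations on the three faces at $p$ are \cite[(3.3)]{S00}
\begin{equation}\label{lin}
\begin{aligned}
w_1\varphi+\varphi_2+\kappa_1u_1w_1\varphi_3-u_1\varphi_{23}&=0,\\
\varphi+w_2\varphi_1-u_2\varphi_3+\kappa_2u_2w_2\varphi_{13}&=0,\\
-u_3\varphi+\kappa_3u_3w_3\varphi_1+\varphi_2+w_3\varphi_{12}&=0 .
\end{aligned}
\end{equation}
Let $V$ be the vector space generated by symbols $\varphi_p$, one for each cell at time $t$, subject to these relations at all vertices. Put
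\[
F_i^+(s)=\operatorname{span}\{\varphi_p:p_i\ge s\},\qquad
F_i^-(s)=\operatorname{span}\{\varphi_p:p_i\le s\}.
\]

\begin{prop}
Along a solution, $V$ and the subspaces $F_i^\pm(s)$ do not depend on $t$.
\end{prop}

\begin{proof}
This is the zero curvature property of \cite{S00}. Given \eqref{lin} and \eqref{R}, each of the three opposite faces $(k,p+e_k)$ yields the same value
\[
\varphi_{123}=\frac{(\kappa_3u_2u_3w_3-\kappa_1u_1w_1w_2)\varphi+\kappa_3w_2w_3\Lambda_2\varphi_1-\Lambda_3\varphi_2+\kappa_1u_1u_2\Lambda_1\varphi_3}{\kappa_2u_1u_2w_2w_3}.
\]
Hence eliminating $\varphi$ from the old faces, or $\varphi_{123}$ from the new ones, leaves the same two independent relations among the six other corners. This identifies the spaces $V$ at times $t$ and $t+1$. The faces $(i,p)$ and $(i,p+e_i)$ express $\varphi$ and $\varphi_{123}$ through corners with the same $i$-th coordinate, so the filtrations agree.
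\end{proof}

We shall use a sweeping argument of the kind familiar for quad-graphs \cite{AV}. Suppose that a height function attains its minimum on a cell at a vertex, and has positive derivative along both edges of the cell there. Then the other three cells at this vertex contain lower points, and the relation at the vertex expresses the given cell through them.

\begin{prop}\label{key}
(a) The quotients $F_i^+(s)/F_i^+(s+1)$ and $F_i^-(s+1)/F_i^-(s)$ are one-dimensional. If $p$ and $p+e_i$ are cells with $p_i=s$, the first is spanned by $\varphi_p$ and the second by $\varphi_{p+e_i}$.

(b) For every cell $p$ the natural map
\[
V/\C\varphi_p\longrightarrow\bigoplus_{i=1}^3\bigl(V/F_i^+(p_i)\oplus V/F_i^-(p_i)\bigr)
\]
is an isomorphism.
\end{prop}

\begin{proof}
(a) The cells of the strip $p_i=s$ that border the line $(i,s)$ form a chain. Each vertex on the line ties two consecutive members of the chain, with nonzero coefficients, to the next strip. Each vertex inside the strip determines one of the remaining cells. So modulo $F_i^+(s+1)$ the whole strip is proportional to any member of the chain.

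For the same reason, a numerical solution of \eqref{lin} on the strips $p_i>s$ extends to the strip $p_i=s$ with one free constant. Start from zero, choose this constant nonzero, and continue strip by strip. The result is a functional on $V$ that kills $F_i^+(s+1)$ and no member of the chain. The case of $F_i^-$ is symmetric.

(b) Fix a generic point $o$ in the cell $p$. For each line $\beta$, let $q(\beta)$ be the cell entered on crossing $\beta$ along the perpendicular from $o$. Any cell other than $p$ and the $q(\beta)$ is nearest to $o$ at a vertex. Sweeping by the distance from $o$ shows that $\varphi_p$ and the $\varphi_{q(\beta)}$ span $V$.

By (a), the target has a basis $b_\beta$, indexed by the lines and adapted to the filtrations. The image of $\varphi_{q(\beta)}$ is a nonzero multiple of $b_\beta$ plus a combination of those $b_{\beta'}$ for which $\beta'$ crosses the perpendicular. Such lines are nearer to $o$ than $\beta$. The map is therefore triangular, and bijective.
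\end{proof}

For each line choose a functional $\ell^+_{i,s}$ on $F_i^+(s)$ with kernel $F_i^+(s+1)$, and a functional $\ell^-_{i,s}$ on $F_i^-(s+1)$ with kernel $F_i^-(s)$. Put
\begin{equation}\label{rho}
\rho_i(p)=-\ell^+_{i,p_i}(\varphi_p)\big/\ell^-_{i,p_i}(\varphi_{p+e_i}).
\end{equation}
Write the relation on the face $(k,p)$ as $c_0\varphi+c_i\varphi_i+c_j\varphi_j+c_{ij}\varphi_{ij}=0$. Applying $\ell^\pm=\ell^\pm_{i,p_i}$ gives
\begin{equation}\label{lead}
c_0\ell^+(\varphi)+c_j\ell^+(\varphi_j)=0,\qquad c_i\ell^-(\varphi_i)+c_{ij}\ell^-(\varphi_{ij})=0 .
\end{equation}
Hence $\rho_i(p+e_j)=\gamma_k(p)\rho_i(p)$, where $\gamma_k=c_0c_{ij}/(c_ic_j)$. From \eqref{lin},
\[
\gamma_1=-1/\kappa_1,\qquad \gamma_2=-\kappa_2,\qquad \gamma_3=-1/\kappa_3 .
\]
Since $\gamma_k$ does not depend on $p_k$, we obtain, with the usual convention for negative limits,
\begin{equation}\label{rho2}
\rho_i(p)=a_i(p_i)\prod_{m=0}^{p_j-1}\gamma_k\big|_{p_j=m}\ \prod_{m=0}^{p_k-1}\gamma_j\big|_{p_k=m}.
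\end{equation}
The constants $a_i(s)$, one for each line, are given by \eqref{rho} at time $0$.

For $n\in\Z^3$, the \emph{block} $n$ is the set $Mn+\{0,\dots,M\}^3$. Put
\[
W_n=\bigcap_{i=1}^3 F_i^+(Mn_i)\cap F_i^-(Mn_i+M).
\]
We say that a block \emph{occurs} if it contains a cell at some time of the solution. In that case $\dim W_n=3M+1$ by Proposition~\ref{key}.

Order the $3M$ lines $(i,s)$ with $Mn_i\le s<Mn_i+M$, and extend their functionals to $W_n$ in any way. A point $p$ of the block \emph{selects} one functional for each line: $\ell^+_{i,s}$ if $s<p_i$, and $\ell^-_{i,s}$ otherwise. Define
\begin{equation}\label{tau}
\tau_i(p)=\det\bigl(\ell^+_{i,p_i};\ \text{the $3M$ functionals selected by $p$}\bigr).
\end{equation}
Here the functionals are the rows, and they are evaluated on a fixed basis of $W_n$.

\begin{prop}\label{cramer}
Let $t(p)$ be a time of the solution, and let $n=\lfloor p/M\rfloor$. With all determinants taken in the block $n$, and $\rho_i=\rho_i(p)$,
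\begin{equation}\label{sol}
\begin{aligned}
u_1(p)&=-\frac{\rho_3}{\kappa_1}\frac{\tau_2(p)}{\tau_2(p+e_3)},&
w_1(p)&=-\frac1{\rho_2}\frac{\tau_3(p+e_2)}{\tau_3(p)},\\
u_2(p)&=\rho_3\frac{\tau_1(p)}{\tau_1(p+e_3)},&
w_2(p)&=-\rho_1\frac{\tau_3(p)}{\tau_3(p+e_1)},\\
u_3(p)&=\frac1{\rho_2}\frac{\tau_1(p+e_2)}{\tau_1(p)},&
w_3(p)&=\frac{\rho_1}{\kappa_3}\frac{\tau_2(p)}{\tau_2(p+e_1)},
\end{aligned}
\end{equation}
and these determinants are nonzero.
\end{prop}

\begin{proof}
For a cell $q$ in the block, the common kernel of the selected functionals is $\C\varphi_q$ by Proposition~\ref{key}(b). So the determinant \eqref{tau} at $q$, with an arbitrary first row $\ell$, equals $\sigma_q\ell(\varphi_q)$ for some $\sigma_q\ne0$. The selections of $q$ and $q+e_i$ differ only at the line $(i,q_i)$. Exchanging two rows gives
\[
\tau_i(q)=\sigma_q\,\ell^+_{i,q_i}(\varphi_q)=-\sigma_{q+e_i}\,\ell^-_{i,q_i}(\varphi_{q+e_i}).
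\]
Thus $\tau_i(q)\neq0$ and $\sigma_{q+e_i}=\rho_i(q)\sigma_q$. The first equation of \eqref{lead} becomes
\[
c_j/c_0=-\rho_j(p)\,\tau_i(p)/\tau_i(p+e_j).
\]
Reading off the coefficients from \eqref{lin} gives \eqref{sol}.
\end{proof}

Suppose that $W_n$ is the common kernel of some independent functionals on a larger finite-dimensional space. We call them the \emph{fixed rows}. Extend the $\ell^\pm$ to the larger space, use a basis of it, and append the fixed rows to \eqref{tau}. This multiplies all determinants of the block by one nonzero number, so \eqref{sol} remains true. It remains to find such a description of $W_n$ in which the dependence on $n$ is explicit.

\section{The curve and solution}

Let the data be periodic. Then $V$ is a module over the ring $R=\C[\Pi]$ of Laurent polynomials in the quasimomenta, with $T^\lambda\varphi_p=\varphi_{p+\lambda}$. Let $C_0$ and $C_1$ be the vector spaces with the cells and the vertices at time $0$ as bases. Both are free $R$-modules of rank $3M^2$. The relations define a map $L:C_1\to C_0$ with cokernel $V$. The spectral polynomial is $J=\det L$.

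\begin{lemma}\label{pure}
$J\ne0$, and $V$ has no nonzero submodule of finite dimension.
\end{lemma}

\begin{proof}
By Proposition~\ref{key}, the cells within distance $r$ of the origin span a space of dimension $O(r)$. A free submodule would give growth of order $r^2$. So $V$ is a torsion module and $J\neq0$.

A finite-dimensional submodule lies in $F_i^\pm(s)$ for some $s$, and hence, by translation, for all $s$. It therefore lies in $\C\varphi_0\cap F_1^+(1)=0$.
\end{proof}

Choose monomials $x,y$ with $R=\C[x^{\pm1},y^{\pm1}]$. We require that the translation $x$ be parallel to none of the lines, and that no irreducible factor of $J$ be a polynomial in $x$ alone, up to a monomial. This excludes only finitely many $x$.

An element of $V$ killed by a nonzero polynomial in $x$ generates a finite-dimensional module, so it is zero. Thus $V$ embeds in $\K=V\otimes_{\C[x^{\pm1}]}\C(x)$. Let $J_j^{d_j}$ be the elementary divisors of $L$ over the principal ideal domain $\C(x)[y^{\pm1}]$. Here the $J_j$ are irreducible factors of $J$, possibly repeated. Let $\Gamma_j$ be the compact Riemann surface of $J_j=0$, let $g_j$ be its genus, and let $\Gamma$ be the disjoint union of the $\Gamma_j$.

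Since $\partial_yJ_j\not\equiv0$ on $\Gamma_j$, the function $J_j(x(P),y(P)e^\ep)$ vanishes to exactly first order in $\ep$. So the substitution $y\mapsto y(P)e^\ep$ embeds $\C(x)[y^{\pm1}]/(J_j^{d_j})$ in $\C(\Gamma_j)[\ep]/(\ep^{d_j})$. The dimensions over $\C(x)$ agree, and we obtain
\begin{equation}\label{K}
V\subset\K=\bigoplus_j\C(\Gamma_j)[\ep]/(\ep^{d_j}),\qquad x^ay^b\ \text{ acts as }\ x(P)^ay(P)^be^{b\ep}.
\end{equation}

For $f\in\K$ and $P\in\Gamma_j$, let $\ord_Pf$ be the least order at $P$ among the $\ep$-coefficients of the $j$-th component of $f$. The factor $e^{b\ep}$ does not change orders. Call $P$ \emph{interior} if $x(P)$ and $y(P)$ are finite and nonzero, and a \emph{boundary} point otherwise.

\begin{lemma}\label{types}
For each boundary point $P$ there are a type $\nu=(i,\pm)$ and an integer $m_P>0$ such that $\ord_PT^\lambda=\pm m_P\lambda_i/M$ for all $\lambda\in\Pi$.
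\end{lemma}

\begin{proof}
Suppose not. Then the kernel of the nonzero form $\ord_PT^\lambda$ is parallel to none of the lines. Sweep by the distance from a straight line parallel to this kernel. It follows that $V$ is spanned by the cells meeting that straight line, and these form finitely many orbits under the kernel. So $\ord_P$ is bounded below on $V$. This is impossible, because $V$ spans $\K$ over $\C(x)$ and is invariant under all $T^\lambda$.
\end{proof}

Let $Z_\nu=\sum m_PP$, summed over the points of type $\nu$, and put
\[
O_\nu(m)=\{f\in\K:\ \ord_Pf\ge m\,m_P\text{ for all }P\in Z_\nu\}.
\]
Let $T_i$ be the translation by $M(e_i-e_{i+1})$, with indices modulo $3$. For $\nu=(i,\pm)$ put $T_\nu=T_i^{\pm1}$. Put also $F_{i+}=F_i^+(0)$ and $F_{i-}=F_i^-(M)$. Then
\[
T_\nu O_\nu(m)=O_\nu(m+1),\qquad W_n=\bigcap_{\nu=(i,\pm)}T_i^{n_i}F_\nu .
\]
Since $V$ is finitely generated, there is an effective divisor $D^0$ on the interior points such that $V$ lies in
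\[
\widetilde V=\{f\in\K:\ \ord_Pf\ge-D^0(P)\text{ at all interior }P\}.
\]

\begin{lemma}\label{local}
(i) $\widetilde V/V$ is finite-dimensional and is killed by a nonzero polynomial $b(x)$.

(ii) $V+O_\nu(m)=\K$ for all $\nu$ and $m$.

(iii) For all large $c$ we have $V\cap O_\nu(c)\subset T_\nu F_\nu\subset F_\nu\subset O_\nu(-c)$.
\end{lemma}

\begin{proof}
(i) Filter $\widetilde V$ by the powers of $\ep$. The quotients are fractional ideals on the normalized affine curves, so $\widetilde V$ is finitely generated over $R$. Thus one polynomial $b(x)$ kills $\widetilde V/V$. So does $J$, and $R/(b,J)$ is finite-dimensional.

(ii) On each $\Gamma_j$ the function $x$ has both zeros and poles, so there is a boundary point outside $Z_\nu$. Hence $\widetilde V+O_\nu(m)=\K$ by the Riemann--Roch theorem. As $T_\nu$ is invertible on $\widetilde V/V$, some polynomial $q$ with $q(0)=1$ satisfies $q(T_\nu)\widetilde V\subset V$. For $f\in\widetilde V$, the element $(1-q(T_\nu))^kf$ is congruent to $f$ modulo $V$, and lies in $O_\nu(m)$ for large $k$.

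(iii) Let $R_\nu$ be the span of the $T^\lambda$ with $\pm\lambda_i\ge0$. The module $F_\nu$ is finitely generated over $R_\nu$, so it lies in some $O_\nu(-c_1)$. By Lemma~\ref{types}, the points at which all of $R_\nu$ is regular are the interior points and those of $Z_\nu$. As in (i), $\widetilde V\cap O_\nu(-c_1)$ is therefore finitely generated over the Noetherian ring $R_\nu$, and so is its submodule $V\cap O_\nu(-c_1)$. Some power $T_\nu^{c_2}$ carries all generators of this submodule into $T_\nu F_\nu$. This gives $V\cap O_\nu(c_2-c_1)\subset T_\nu F_\nu$.
\end{proof}

We can now describe the rows of the determinants.
\begin{itemize}
\item The \emph{interior fixed rows} are a basis of the dual of $\widetilde V/V$. By (i), they are finite combinations of Laurent coefficients at the zeros of $b(x)$.
\item The \emph{fixed rows of type $\nu$} are a basis of the dual of $O_\nu(-c)/(F_\nu+O_\nu(c))$. They are finite combinations of Laurent coefficients at $Z_\nu$.
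\item By (iii), the functional $\ell^\pm_{i,s}$ with $0\le s<M$ extends to $O_\nu(-c)/O_\nu(c)$, where $\nu=(i,\pm)$. It too is a finite combination of Laurent coefficients at $Z_\nu$, and we count it as a row of type $\nu$.
\end{itemize}
In the block $n$, every row of type $(i,\pm)$ is composed with $T_i^{-n_i}$. This fixes the normalization of $\ell^\pm_{i,s}$ for all $s$, and makes $\rho_i$ invariant under $T_i$. Scale the $\ell^-_{i,s}$ so that $a_i(s)=1$ for $0\le s<M$. By \eqref{rho2}, each $\rho_i(p)$ is then an explicit monomial in the numbers $-\kappa$.

The rows act on the space
\[
\E_n=\{f\in\K:\ \ord_Pf\ge-D_n(P)\text{ for all }P\},
\]
where
\[
D_n=D^0+\sum_i\bigl((c-n_i)Z_{i+}+(c+n_i)Z_{i-}\bigr).
\]
By (iii), $V\cap(F_\nu+O_\nu(c))=F_\nu$. So $W_n$ is the common kernel of the fixed rows in $\E_n$. Their number $N_0$ does not depend on $n$. Put $N=N_0+3M+1$.

The divisors $Z_{i+}-Z_{i-}$, $i=1,2,3$, differ by divisors of monomials. They therefore have a common degree $\delta_j$ on $\Gamma_j$, and there $\deg D_n=\deg D_0-\delta_j\,t(n)$.

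\begin{lemma}\label{count}
Let $\mathcal N$ be a set of blocks on which $\dim W_n$ is bounded. If $c$ is large, then for all $n\in\mathcal N$ we have $\dim\E_n=N$, and $\deg D_n\ge2g_j$ on every $\Gamma_j$. If $t(n)$ is unbounded on $\mathcal N$, then all $\delta_j$ vanish.
\end{lemma}

\begin{proof}
First let the block $n$ contain the origin. We show that the fixed rows are independent on $\E_n$. Take any $f_0\in\widetilde V$ and $f_\nu\in T_i^{n_i}O_\nu(-c)$. By Lemma~\ref{local}(ii) there are $v_\nu\in V$ with $f_0-f_\nu-v_\nu\in T_i^{n_i}O_\nu(c)$. By Proposition~\ref{key}(b) there is $v\in V$ congruent to $v_\nu$ modulo $T_i^{n_i}F_\nu$ for all six $\nu$. Then $f_0-v\in\E_n$. On it the interior rows take the same values as on $f_0$, and the fixed rows of type $\nu$ the same values as on $f_\nu$. This proves independence, so $\dim\E_n=N$.

Apply this to $n=0$ and $n=-e_1$, with $c$ so large that all degrees are at least $2g_j$. The Riemann--Roch theorem gives $\sum_jd_j\delta_j=0$. Hence $\dim\E_n=N$ whenever all degrees of $D_n$ are at least $2g_j$. If all $\delta_j$ vanish, this holds for every $n$.

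Otherwise the $\delta_j$ take both signs, and $\dim\E_n\to\infty$ as $|t(n)|\to\infty$. Since $\dim\E_n\le N_0+\dim W_n$, the values $t(n)$ are bounded on $\mathcal N$. A further increase of $c$ then makes all the degrees large enough.
\end{proof}

For the columns we need the standard objects on each $\Gamma_j$ \cite{Fay}; the index $j$ is omitted. Let $I$ be the Abel map. Let $\theta$ be the theta function with a nonsingular odd characteristic. Let $h$ be the associated half-differential and $\Delta$ its divisor, of degree $g-1$. The prime form is
\[
E(P,Q)=\frac{\theta(I(P)-I(Q))}{h(P)h(Q)},
\]
normalized so that $E\sim P-Q$ on the diagonal, and it is extended multiplicatively to divisors in $Q$. In genus zero we take $\theta=1$, $h=\sqrt{dP}$, $\Delta=-\infty$ and $E=(P-Q)/\sqrt{dP\,dQ}$.

Choose auxiliary points $Q_1,Q_2,\dots$ and put
\[
k=\deg D_n-g+1,\qquad B_n=D_n-Q_1-\dots-Q_k,\qquad z_n=I(\Delta-B_n).
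\]
Since $k\ge g$, the sums $I(Q_1+\dots+Q_k)$ fill the Jacobian. So for each $n$ the condition $\theta(z_n)=0$ is a proper analytic condition on the $Q_a$. We choose the points to avoid these countably many conditions, and to be distinct from each other and from all the points used above. Put
\begin{equation}\label{psi}
\psi_a(P)=\theta\bigl(z_n+I(P)-I(Q_a)\bigr)\,\frac{E(P,\Delta-B_n)}{h(P)\,E(P,Q_a)},\qquad 1\le a\le k .
\end{equation}

\begin{theorem}\label{th1}
Let the initial data be periodic, with arbitrary nonzero complex values. At all times at which it exists, the solution is given by \eqref{sol} and \eqref{rho2}, where the $\tau_i$ are determinants of size $N$. Their columns are the functions $\ep^m\psi_{j,a}$, $0\le m<d_j$. Their rows are those of \eqref{tau} followed by the fixed rows. The size $N$ does not depend on the block $n$, and the rows depend on it only through the factors $T_i^{-n_i}$.

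If all $\delta_j$ vanish, in particular if the solution exists for infinitely many times, then every entry is a finite linear combination, with coefficients independent of $n$, of terms
\begin{equation}\label{entry}
n_1^{k_1}n_2^{k_2}n_3^{k_3}\,\mu_1^{n_1}\mu_2^{n_2}\mu_3^{n_3}\;\partial^\alpha\theta_j\Bigl(\zeta+\sum_in_iU_{j,i}\Bigr),
\end{equation}
where $\mu_i$ and $\zeta$ are constants and $U_{j,i}=I(Z_{i+}-Z_{i-})$ on $\Gamma_j$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{count} to the blocks that occur, for which $\dim W_n=3M+1$.

Around the $l$-th $b$-cycle, the quotient $\theta(z_n+I(P)-I(Q_a))/(h(P)E(P,Q_a))$ is multiplied by $e^{-2\pi\mathrm i(z_n)_l}$, and $E(P,\Delta-B_n)$ by the inverse factor. Both are invariant around the $a$-cycles. So $\psi_a$ is a meromorphic function, and its divisor is at least $-B_n-Q_a\ge-D_n$. It vanishes at $Q_b$ for $b\ne a$, and does not vanish at $Q_a$ because $\theta(z_n)\neq0$. By the Riemann--Roch theorem the $\ep^m\psi_{j,a}$ are therefore a basis of $\E_n$.

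The $N_0$ fixed rows have a kernel of dimension $3M+1$ in a space of dimension $N$, so they are independent. Proposition~\ref{cramer} and the remark after it give the formula.

If all $\delta_j$ vanish, then $z_n=z_0+\sum n_iU_i$ and
\[
E(P,\Delta-B_n)=E(P,\Delta-B_0)\prod_iE(P,Z_{i+}-Z_{i-})^{n_i}.
\]
At a point of $Z_{i\pm}$, the zero or pole of the $i$-th factor of the product is cancelled by $T_i^{-n_i}$. So at every point used by a row, the function being expanded is a product of the theta function in \eqref{psi}, a fixed meromorphic germ, $n_i$-th powers of invertible holomorphic germs, and an exponential of $\ep$ times a linear form in $n$. Its Laurent coefficients have the form \eqref{entry}.
\end{proof}

If the curve is smooth and has $6M$ distinct boundary points, then $V$ and the $F_i^\pm(s)$ are defined by orders of poles alone. Each $\C\varphi_p$ is then the space of sections of a divisor of degree $g$, and one returns to the single theta function of \cite[Theorem~2]{S00}.

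The exponentials in \eqref{entry} and \eqref{rho2} account for growth such as \eqref{ex1}. The powers of $n_i$ account for solutions such as \eqref{ex2}. For the latter, expanding the $3\times3$ determinant at period one and taking the product over roots of unity gives
\[
J=\bigl((T_1-1)(T_2-1)(T_3-1)\bigr)^M
\]
up to a unit, so every component has multiplicity $M$.

\section{Solution with a defect}

Now let the initial data $\hat u,\hat w,\hat\kappa$ be nonzero and agree with periodic data outside a finite set $\Sigma$ of vertices. Objects with a hat belong to these data. Objects without one belong to the periodic background, of which only the initial state is used. We have $\hat L=L+K$, where $Kv=0$ for $v\notin\Sigma$, and $Kv$ is a combination of the four cells at $v$ otherwise. Let $\eta_v\in V\subset\K$ be the class of $Kv$.

Let $H$ be a linear height function on the plane that is constant on none of the lines. Every cell has a unique lowest point, and this is a bijection between cells and vertices. By sweeping, for each vertex $v$ there is a unique functional $G_v$ on $C_0$ that vanishes on the cells whose lowest point is below $v$ and satisfies $G_v(Lv')=\delta_{vv'}$. Together the $G_v$ with $v\in\Sigma$ form a map $G:C_0\to\C^\Sigma$.

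We use seven height functions. The first, $H_0$, is minus the exponent of $y$, extended linearly from $\Pi$. For $\nu=(i,\pm)$, $H_\nu$ is a small generic perturbation of $\mp\xi_i$, so that the lowest point of any cell maximizes $\pm\xi_i$ on that cell. Write $G^0$ and $G^\nu$ for the corresponding maps.

\begin{lemma}\label{iso}
The operators $\iota_0=1+KG^0$ and $\iota_\nu=1+KG^\nu$ on $C_0$ induce isomorphisms $V\to\hat V$. For $\nu=(i,\pm)$ and all $s$, we have $\iota_\nu F_i^\pm(s)=\hat F_i^\pm(s)$.
\end{lemma}

\begin{proof}
By construction $(1+KG)L=\hat L$. The matrix $1+GK$ on $\C^\Sigma$ has the entries $G_v(\hat Lv')$, so it is triangular with respect to height. Each diagonal entry is the ratio of a coefficient of $\hat L$ to the corresponding coefficient of $L$, and is nonzero. Hence $1+GK$ and $1+KG$ are invertible.

Consider a half-plane $\pm\xi_i\ge s$ with $s\in\Z$. The lowest point of any cell in it lies in its interior, and all four cells at such a point lie in the half-plane. By induction on height, $G^\nu_v$ vanishes on the cells of the half-plane unless $v$ is in its interior. In that case $Kv$ is a combination of cells of the half-plane. So $\iota_\nu$ preserves their span. Being an injective perturbation of the identity of finite rank, it maps this span onto itself.
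\end{proof}

Take $\hat\ell^\pm_{i,s}=\ell^\pm_{i,s}\circ\iota_\nu^{-1}$, where $\nu=(i,\pm)$. This fixes the constants $\hat a_i(s)$ in \eqref{rho2}. They are new on finitely many lines only, in the sense that $\hat\rho_i=\rho_i$ at time $0$ along every line containing no vertex of $\Sigma$. Indeed, for a cell $q$ bordering such a line from the side $\mp$, the same induction shows that $\iota_\nu\varphi_q-\varphi_q$ is a combination of cells on the other side.

The difference $G^\nu-G^0$ vanishes on $LC_1$, so it is defined on $V$. For $f\in V$, direct substitution gives
\begin{equation}\label{alpha}
\iota_\nu^{-1}\iota_0f=f+\sum_{v\in\Sigma}\alpha_{\nu,v}\eta_v,\qquad\text{where}\quad(1+G^\nu K)\alpha_\nu+(G^\nu-G^0)f=0 .
\end{equation}

Next we write $G^\nu-G^0$ as an integral on $\Gamma$. For $a\in C_0$, let $(L^{-1}a)_v$ be the rational function that is the coefficient of $v$ in $L^{-1}a$, taken in an $R$-basis of vertices containing $v$. Substitute $(x(P),y(P)e^\ep)$, with $P$ on a component of the spectral curve. The polar part in $\ep$ depends only on the class $f\in V$ of $a$, and is $R$-linear in $f$. It extends to $\K$ by linearity over $\C(x)$. By \eqref{K}, on the $j$-th summand it is multiplication by a fixed polar part $\pi_{v,j}$, of order at most $d_j$ in $\ep$ and with coefficients in $\C(\Gamma_j)$. Write $\pi_v=(\pi_{v,j})$.

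\begin{lemma}\label{green}
There are cycles $\mathcal C_\nu$ on $\Gamma$, made of small circles around boundary points, such that for all $f\in V$
\begin{equation}\label{int}
(G_v^\nu-G^0_v)f=\frac1{2\pi\mathrm i}\oint_{\mathcal C_\nu}\res_{\ep=0}(\pi_vf)\,\frac{dx}x .
\end{equation}
\end{lemma}

\begin{proof}
Each step of the sweep lowers the height by at least a fixed amount, moves a bounded distance, and has bounded coefficients. So $G_v(a)$, as a function of $v$, is supported in a cone and grows at most exponentially. The series $\sum_vG_v(a)\,v$ therefore converges to $L^{-1}a$ on the torus $|T^\lambda|=e^{CH(\lambda)}$ when $C$ is large. As in \cite{KOS}, $G_v(a)$ is then the mean of $(L^{-1}a)_v$ over this torus.

Let $|x|=r_1$, $|y|=r_2$ be the torus for $H_\nu$. The torus for $H_0$ has $|x|=1$ and $|y|$ small. By Lemma~\ref{types} and the choice of $x$, no point of $\Gamma$ has $y=0$ with $x$ finite and nonzero. So the torus for $H_0$ can be moved to $|x|=r_1$, with $|y|$ small, without crossing the curve. The residue theorem in $y$, with $dy/y=d\ep$, now gives \eqref{int} for
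\[
\mathcal C_\nu=\{P:\ |x(P)|=r_1,\ |y(P)|<r_2\},
\]
oriented by $\arg x$. As $C\to\infty$, the radius $r_1$ tends to $0$ or $\infty$, so this cycle consists of small circles around boundary points.
\end{proof}

We take the circles so small that the right side of \eqref{int} is defined on all of $\widetilde V$.

The elements $f\in W_n$ with $(G^\nu-G^0)f=0$ for all $\nu$ are mapped by $\iota_0$ into $\hat W_n$. So $\dim W_n\le3M+1+6|\Sigma|$ on the blocks that occur for the perturbed solution. We choose $c$ and the $Q_a$ for these blocks, using Lemma~\ref{count}.

On each $\Gamma_j$ introduce the Szeg\H o kernel
\[
S_n(P,P')=\frac{\theta(z_n+I(P)-I(P'))}{\theta(z_n)\,E(P,P')}\;\frac{h(P')\,E(P,\Delta-B_n)}{h(P)\,E(P',\Delta-B_n)}.
\]
It is a function of $P$ and a differential in $P'$, single-valued for the same reason as \eqref{psi}. Off the diagonal its divisor in $P$ is at least $-B_n$, and near the diagonal it behaves like $dP'/(P-P')$. Define $6|\Sigma|$ new columns, coefficient by coefficient in $\ep$:
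\begin{equation}\label{chi}
\chi_{\nu,v}(P)=-\sum_{P'\in Z_\nu}\res_{P'}\,S_n(P,P')\,\eta_v(P').
\end{equation}
A linear combination of the old and new columns is a function
\[
f=f^0+\sum_{\nu,v}\alpha_{\nu,v}\chi_{\nu,v},\qquad f^0\in\E_n,
\]
together with its coefficients $\alpha$.

\begin{theorem}\label{th2}
Let the initial data be nonzero, and periodic outside a finite set $\Sigma$ of vertices. At all times at which it exists, the solution is given by \eqref{sol} and \eqref{rho2}, written with hats, where the $\hat\tau_i$ are determinants of size $N+6|\Sigma|$. Their columns are the $\ep^m\psi_{j,a}$ and the $\chi_{\nu,v}$. Their rows are
\begin{itemize}
\item the interior rows of Theorem~\ref{th1}, applied to $f$;
\item the rows of type $\nu$ of Theorem~\ref{th1}, applied to $f+\sum_v\alpha_{\nu,v}\eta_v$;
\item the components of $(1+G^\nu K)\alpha_\nu+(G^\nu-G^0)f$, the last term being the integral \eqref{int}.
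\end{itemize}
Thus the size is independent of time, and the time dependence of the new entries lies in single and double contour integrals of theta functions.
\end{theorem}

\begin{proof}
Outside $Z_\nu$ the function $\chi_{\nu,v}$ has order at least $-B_n\ge-D_n$. For $P$ near a point of $Z_\nu$, enlarge the contour in \eqref{chi} so that it encloses $P$. The residue on the diagonal shows that $\chi_{\nu,v}+\eta_v$ has order at least $-B_n$ at that point. So all the rows are defined. Moreover, the combinations of columns are exactly the pairs $(f,\alpha)$ such that $f\in\widetilde V$ and
\[
f+\sum_v\alpha_{\nu,v}\eta_v\in T_i^{n_i}O_\nu(-c)\qquad\text{for every }\nu=(i,\pm).
\]

Count the rows of the third kind among the fixed rows, and consider the common kernel of all the fixed rows. The interior rows say that $f\in V$. The rows of the third kind then determine $\alpha$ and say, by \eqref{alpha}, that $f+\sum_v\alpha_{\nu,v}\eta_v=\iota_\nu^{-1}\iota_0f$. The fixed rows of type $\nu$ say that this element lies in $T_i^{n_i}F_\nu$. By Lemma~\ref{iso}, the map $(f,\alpha)\mapsto\iota_0f$ is therefore an isomorphism of the kernel onto $\hat W_n$. Under it the remaining rows become the $\hat\ell^\pm_{i,s}$.

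There are $N+6|\Sigma|$ columns and $N_0+6|\Sigma|$ fixed rows, and $\dim\hat W_n=3M+1=N-N_0$. So the fixed rows are independent, and Proposition~\ref{cramer} applies to the perturbed solution.
\end{proof}

\section{Conclusion}

Formula \eqref{sol} holds for any solution of the model. What is special to periodic data, with or without a defect, is that its determinants can be written with explicit columns and with a size that does not grow in time. All singularities and multiplicities of the spectral curve enter through finitely many rows, which are determined once by the initial state.

Several questions are left open. We have not bounded $N$ in terms of $M$, and our choice of rows is not economical; for a smooth curve one theta function is enough. We have not derived the long-time behaviour of a defect, although the integrals \eqref{int} and \eqref{chi} depend on time through a theta function and an exponential, and so invite a saddle point analysis. Finally, Section~4 uses little about the lattice beyond Proposition~\ref{key} and Lemma~\ref{types}. We expect Theorem~\ref{th1} to extend to all the systems of \cite{GK}, but we have not proved this.

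\end{document}
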